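\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\ma}{\mathscr A}
\newcommand{\mb}{\mathscr B}
\newcommand{\mf}{\mathscr F}
\newcommand{\mg}{\mathscr G}
\newcommand{\mh}{\mathscr H}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\case}[2]{\par\medskip\noindent{\bf Case #1.} #2\par\smallskip}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\allowdisplaybreaks

\title{\bf Non-trivial $r$-cross $t$-intersecting families for vector spaces of dimension at least $2k+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $r$-cross $t$-intersecting families of $k$-subspaces of an $n$-dimensional space over $\mathbb F_q$, none of which has a common $t$-subspace. We find all such families with the largest product of sizes, for every $q$ and every $n\ge2k+1$. This was known for $n\ge2k+2t+2r+1$. When $r=2$ and $k\ge t+2$, the bound on $n$ is best possible.
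\end{abstract}

\section{Introduction}

The Erd\H{o}s--Ko--Rado theorem \cite{EKR} gives the largest intersecting families of $k$-sets, and the Hilton--Milner theorem \cite{HM} gives the largest ones without a common element. Product versions of the latter are proved in \cite{FW1,FW2,WZ}. This paper concerns the product version for vector spaces.

Fix an $n$-dimensional vector space $V$ over $\mathbb F_q$, and write $\gb Vk$ for the set of its $k$-subspaces. A family is \emph{$t$-intersecting} if any two members meet in dimension at least $t$. It is \emph{non-trivial} if no $t$-subspace lies in all its members. The largest $t$-intersecting subfamilies of $\gb Vk$ were found in \cite{FWi,Hs,Ta}. The largest non-trivial ones were studied in \cite{B,CLWZ,WXZ,WXY}. Recently Liu, Lv, Wang and Wen \cite{LLWW} determined them for all $n\ge2k+1$, including the last open case $q=2$, $n=2k+1$.

Families $\mf_1,\dots,\mf_r\subseteq\gb Vk$ are \emph{$r$-cross $t$-intersecting} if $\dim(F_1\cap\dots\cap F_r)\ge t$ whenever $F_i\in\mf_i$ for all $i$. For $r=2$, Tokushige \cite{To} proved that
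\begin{equation}\label{tok}
|\mf_1||\mf_2|\le\gb{n-t}{k-t}^2\qquad(n\ge2k).
\end{equation}
Under the condition that $\mf_1\cup\dots\cup\mf_r$ is non-trivial, the largest product is studied in \cite{CAO,LLW}. We require each $\mf_i$ to be non-trivial. For a $t$-subspace $T$ contained in $L,M\in\gb V{k+1}$, and for $Z\in\gb V{t+2}$, put
\begin{align*}
\mh_1(T,L,M)&=\left\{F\in\gb Vk: T\subseteq F,\ \dim(F\cap L)\ge t+1\right\}\cup\left\{F\in\gb Mk: T\not\subseteq F\right\},\\
\mh_2(Z)&=\left\{F\in\gb Vk:\dim(F\cap Z)\ge t+1\right\}.
\end{align*}
Yao, Liu and Wang \cite{YLW} showed that the extremal families are of these two types when $n\ge2k+2t+2r+1$. Zhu, Lv and Wang \cite{ZLW} treated two families of dimensions $k_1\ge k_2$ when $n\ge3k_1+k_2-t+5$. We prove both theorems of \cite{YLW} for all $n\ge2k+1$.

\begin{thm}\label{main1}
Let $t\ge1$, $k\ge t+1$ and $n\ge2k+1$. Suppose that $\mf_1,\mf_2\subseteq\gb Vk$ maximize $|\mf_1||\mf_2|$ among the $2$-cross $t$-intersecting pairs of non-trivial families. Then one of the following holds.
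\begin{itemize}
\item[\rm(i)] $\mf_1=\mh_1(T,L,M)$ and $\mf_2=\mh_1(T,M,L)$, where $\dim(L\cap M)\ge t+2$.
\item[\rm(ii)] $\mf_1=\mf_2=\mh_2(Z)$.
\end{itemize}
The extremal pairs are those in {\rm(i)} if $k>2t+1$, those in {\rm(i)} and {\rm(ii)} if $(k,t)=(3,1)$, and those in {\rm(ii)} otherwise.
\end{thm}

In the next theorem, $\mh_1$ and $\mh_2$ are formed with $t+r-2$ in place of $t$.

\begin{thm}\label{main2}
Let $t\ge1$, $3\le r\le k-t+1$ and $n\ge2k+1$. Suppose that $\mf_1,\dots,\mf_r\subseteq\gb Vk$ maximize $\prod_i|\mf_i|$ among the $r$-cross $t$-intersecting $r$-tuples of non-trivial families.
\begin{itemize}
\item[\rm(i)] If $k>2t+2r-3$, then $\mf_1=\dots=\mf_r=\mh_1(T,M,M)$, where $\dim T=t+r-2$.
\item[\rm(ii)] If $k\le2t+2r-3$, then $\mf_1=\dots=\mf_r=\mh_2(Z)$, where $\dim Z=t+r$.
\end{itemize}
\end{thm}

Theorem \ref{main1} fails for $n=2k$ and $k\ge t+2$. Together with \eqref{tok}, it gives the largest product of two families for every $n$; see the closing remark. Taking $\mf_1=\mf_2$ recovers the main theorem of \cite{LLWW}.

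We use the $t$-cover method of \cite{CAO,CLWZ}. We sort covers by dimension, in the spirit of the weighted branching in \cite{FW1}, the peeling in \cite{IK,KZ} and the truncation in \cite{LLW}. Lemma \ref{pencil} adapts a count from \cite{LLWW}, made there at a subspace of codimension one and largest degree. When $q=2$ and $n=2k+1$, we also project from a suitable point and apply \eqref{tok} in dimension $2k$ (Lemma \ref{proj}).

\section{Bounds for $2$-cross $t$-intersecting families}

Throughout this section, $s=k-t\ge2$ and $n\ge2k+1$. Write $[a]=\gb a1$, $Q=q^t$ and $N=[s+1]$. For $0\le l\le s$ put
$$P_l=\gb{n-t-l}{s-l},\quad R_l=N^lP_l,\quad \rho_l=\frac{R_{l+1}}{R_l},\quad b_l=\gb{t+l}t,\quad\gamma_l=\prod_{a=1}^l\frac1{1-q^{-a}},$$
where $R_{s+1}=0$. Thus $P_l$ counts the $k$-subspaces on a given $(t+l)$-subspace. Let $h_1=|\mh_1(T,L,M)|$, $h_2=|\mh_2(Z)|$ and $h=\max\{h_1,h_2\}$. For $1\le l\le s$ put
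$$B_l=\frac{R_lb_{l-1}}h,\qquad \beta_l=\frac{R_lb_l}{Nh},$$
and let $B_{s+1}=0$.

\begin{lem}\label{num}
Put $\theta=1-\rho_1/(q+1)$ and $C_l=(q-1)^{1-l}\gamma_{s-l}/\gamma_{s-1}$.
\begin{itemize}
\item[\rm(i)] $\rho_l<\dfrac{1-q^{l-s}}{(q-1)Q}$ for $l<s$.
\item[\rm(ii)] $h_1-q^{s+1}[t]\ge\theta R_1$ and $h_2=[t+2]P_1-qb_1P_2>qb_1P_1$.
\item[\rm(iii)] $B_1\le1/\theta$, $B_l\le\gamma_{l-1}C_l$ for $2\le l\le s$, and $\beta_l\le\gamma_lC_l\min\{(q-1)/q^2,Q/N\}$. If $n\ge2k+2$, then $C_l$ may be replaced by $q^{1-l}C_l$.
\item[\rm(iv)] $h_1>h_2$ if $s\ge t+2$, $h_1=h_2$ if $(s,t)=(2,1)$, and $h_1<h_2$ otherwise.
\end{itemize}
\end{lem}
\begin{proof}
(i) Use $\rho_l=N[s-l]/[n-t-l]$. If $n\ge2k+2$, we gain a further factor $1/q$.

(ii) Let $A$ be a complement of $T$ in $L$. Then $h_1-q^{s+1}[t]$ counts the $k$-subspaces on $T$ that meet $A$. As $[a]-q\gb a2\le1$ for $a\ge1$, their number is at least $NP_1-q\gb{s+1}2P_2\ge\theta R_1$. The formula for $h_2$ is a direct count, and $P_1>q^{k+1}P_2$.

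(iii) Combine (ii) with $R_l/R_1\le C_lQ^{1-l}$, $1-1/(qQ)\le\theta$ and
\begin{equation}\label{bl}
b_l=\gamma_lQ^l\prod_{a=1}^l\left(1-q^{-a}/Q\right).
\end{equation}

(iv) If $s\ge t+2$, then $h_1>\frac56NP_1>[t+2]P_1$. If $s\le t$, then $h_1\le NP_1+q^{s+1}[t]<(N+1)P_1\le qb_1P_1$. Let $s=t+1$, so that $h_2=P_1+(N-1)(P_1-P_2)$. For $s=2$, both numbers equal $NP_1-q^2-q$. For $s\ge3$, order the points $z_1,z_2,\dots$ of $A$ and count each subspace at its first point. Each point after $z_1$ contributes at most $P_1-P_2$, and each point outside $z_1+z_2$ at most $P_1-2P_2+P_3$. Hence $h_2-h_1\ge q^s(P_2-P_3)-q^{s+1}[t]>0$.
\end{proof}

The $\rho_l$ decrease with $n$, and the lower bounds for $h/R_1$ given by (ii) increase with $n$. For this reason, numerical values below are computed at $n=2k+1$.

From now on, $\mf,\mg\subseteq\gb Vk$ is a maximal $2$-cross $t$-intersecting pair of non-trivial families. Write $\mf_X=\{F\in\mf:X\subseteq F\}$. We say that $X$ \emph{misses} $C$ if $\dim(X\cap C)<t$. A \emph{cover} of a family is a subspace missing none of its members, and $\tau_t$ denotes the least dimension of a cover. Define $i,j\in\{1,\dots,s\}$ by
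$$\tau_t(\mf)=t+i,\qquad\tau_t(\mg)=t+j.$$
Every definition and statement has a mirror image. It is obtained by exchanging $\mf$ with $\mg$, $j$ with $i$, $y$ with $x$, and unprimed with primed symbols.

\begin{lem}\label{branch}
\begin{itemize}
\item[\rm(i)] Let $C$ be a $(t+l)$-dimensional cover of a family $\ma$, and let $X$ miss $C$. Then there are $[l+1]$ subspaces of dimension $\dim X+1$ on $X$ such that each member of $\ma_X$ contains one of them.
\item[\rm(ii)] A cover of $\mg$ and a cover of $\mf$, both of dimension at most $k$, do not miss each other.
\end{itemize}
\end{lem}
\begin{proof}
For (i), take an $(l+1)$-subspace $A$ of $C$ with $A\cap X=0$. Every member of $\ma$ contains a point of $A$. If a cover $X$ of $\mg$ missed a cover $C$ of $\mf$ in (ii), then some $k$-subspace on $X$ would meet such an $A$ trivially. By maximality it would belong to $\mf$, which is impossible.
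\end{proof}

For a $(t+i-1)$-subspace $Y$, let $M_Y$ be the sum of $Y$ and all $(t+i)$-dimensional covers of $\mf$ on $Y$. Let $e'\ge1$ be the largest value of $\dim(M_Y/Y)$. Define $e$ in the same way from the $(t+j)$-dimensional covers of $\mg$.

\begin{lem}\label{pencil}
Let $\dim(M_Y/Y)=e'$. If $F\in\mf$ misses $Y$, then $\dim(F\cap Y)=t-1$ and $M_Y\subseteq F+Y$. Hence $e'\le s+1$, and all $(t+i)$-subspaces between $Y$ and $M_Y$ cover $\mf$.

Give the members of $\mf$ non-negative weights, and suppose that $\mf_X$ has weight at most $\Delta_d$ whenever $\dim X=t+d$. Then, for $1\le a\le e'$, the weight of $\mf$ is at most
$$b_{i-1}\Delta_0+(b_i-b_{i-1})q^{i(a-1)}\Delta_{a-1}.$$
\end{lem}
\begin{proof}
Some $F\in\mf$ misses $Y$. For any such $F$, each $(t+i)$-dimensional cover $C$ on $Y$ equals $Y+(F\cap C)$. This gives the first part.

The members not missing $Y$ have weight at most $b_{i-1}\Delta_0$. Fix $Y\subseteq M\subseteq M_Y$ with $\dim(M/Y)=a$. Every other member meets $M$ in a $(t+a-1)$-subspace $X$ with $\dim(X\cap Y)=t-1$. There are $q^{ia}\gb{t+i-1}{t-1}=(b_i-b_{i-1})q^{i(a-1)}$ such $X$.
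\end{proof}

The \emph{level} of $F\in\mf$ is the least $l$ such that $F$ contains a $(t+l)$-dimensional cover of $\mg$, so $j\le l\le s$. Give $F$ the weight $\wt(F)=1/R_l$, and let $\mf^l$ consist of the members of level at most $l$. Then
\begin{equation}\label{abel}
|\mf|=\sum_{l=j}^s(R_l-R_{l+1})\wt(\mf^l).
\end{equation}
For $j\le l\le s$, let $t+y_l$ be the value of $\tau_t$ on the family of all covers of $\mg$ of dimension at most $t+l$. By Lemma \ref{branch}(ii), $0\le y_j\le\dots\le y_s=i$. The mirror sequence is $0\le x_i\le\dots\le x_s=j$.

For each $0\le d<j$, choose $l$ with $x_l>d$ and put $\lambda_d=[l+1]$. The choice $\lambda_d=N$ is always allowed. Put
$$\Gamma=\prod_{d<j}\frac{\lambda_d}N,\qquad p=\min\left\{1,\frac{[e]}{\lambda_{j-1}}\right\},\qquad\delta=pR_j+(1-p)R_{j+1}.$$
Choose $\omega'$ with $q^i/\min_d\lambda_d\le\omega'\le1$, and put
$$K'(a)=b_{i-1}+(b_i-b_{i-1})(\omega')^{a-1},\qquad
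f'=\begin{cases}e'-1&\text{if $e'=j+1$ and $p<1$},\\ e'&\text{otherwise}.\end{cases}$$

\begin{lem}\label{weight}
\begin{itemize}
\item[\rm(i)] $\wt(\mf^l)\le\Gamma\min\{b_{y_l},K'(e')\}$ for $j\le l\le s$, and $\wt(\mf^j)\le p\Gamma b_{y_j}$.
\item[\rm(ii)] $|\mf_T|\le\Gamma\delta$ for every $t$-subspace $T$, and $|\mf|\le\Gamma\delta K'(f')$.
\end{itemize}
\end{lem}
\begin{proof}
Put $\lambda_d=N$ for $d\ge j$, and $\Gamma_d=\Gamma/(\lambda_0\cdots\lambda_{d-1})$. Thus $\Gamma_d=N^{-d}$ for $d\ge j$. Let $\dim X=t+d\le k$. If $X$ does not cover $\mg$, then it misses a cover $C$ of $\mf$ with $[\dim C-t+1]\le\lambda_d$. For $d<j$ this is the choice of $\lambda_d$, and for $d\ge j$ we take $C\in\mg$.

(i) We claim that $\wt(\mf_X)\le\Gamma_d$. If $X$ covers $\mg$, then $\wt(\mf_X)\le P_d/R_d=\Gamma_d$. Otherwise use Lemma \ref{branch}(i) and downward induction on $d$. As $\mf^l$ has a cover of dimension $t+y_l$, the claim and Lemma \ref{pencil} give the first bound.

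By Lemma \ref{branch}(ii), the same branching applies to the $(t+j)$-dimensional covers of $\mg$, and its last step has at most $p\lambda_{j-1}$ choices. So there are at most $p\Gamma N^jb_{y_j}$ such covers, which gives the second bound.

(ii) We claim that $|\mf_X|\le\Gamma_d\delta$, unless $d=j$ and $p<1$. For $d\ge j$, use $|\mf_X|\le P_d$. For $d=j-1$, at most $p\lambda_{j-1}$ branches are covers of $\mg$, and every other branch lies in at most $NP_{j+1}$ members of $\mf$ (in none if $j=s$). Smaller $d$ follow by branching. Now apply Lemma \ref{pencil} with $a=f'$.
\end{proof}

Take every $\lambda_d$ and $\lambda'_d$ as small as possible, and move the factor $\Gamma'$ to the bound for $\mf$ and $\Gamma$ to the bound for $\mg$. Then \eqref{abel} and Lemma \ref{weight}(i) give
\begin{equation}\label{psi}
|\mf||\mg|\le\Psi\Psi',\qquad\Psi=\sum_{l=j}^s(R_l-R_{l+1})b_{y_l}\cdot\prod_{l=j}^{s-1}\left(\frac{[l+1]}{[l+2]}\right)^{y_l}.
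\end{equation}
With $v=\omega^{a-1}$ we have $K(a)=(1-v)b_{j-1}+vb_j$. Expanding, and using $\rho_j<1/Q$ and $b_{j-1}<b_j/Q$, we get
\begin{align}
\delta K(a)/h&\le p(1-v)B_j+(1-p)B_{j+1}+pvN\beta_j,\label{dK}\\
\delta K(a)&\le\chi R_jb_j,\qquad\text{where }\chi=pv+(1-pv)/Q.\label{chi}
\end{align}

\begin{lem}\label{two}
Choose $j\le m\le s$ and $i\le m'\le s$. Put $x=x_{m'}$, $\kappa=[m'+1]/N$ and $\omega=q^j/[m+1]$. Take $\lambda_d=[m'+1]$ for $d<x$ and $\lambda_d=N$ otherwise, and make the mirror choices. If $m'<s$, let $R_{m'+1}/R_{i+1}\le\eta\le1$. Put
$$\sigma=[e]\omega^{f-1},\qquad\bar B_j=\max\{B_j,B_{j+1}\},\qquad u=\bar B_j+\sigma\beta_j.$$
Then $|\mf||\mg|\le UU'h^2$, where
$$U=\begin{cases}\kappa^x\left((1-\eta)R_jb_x/h+\eta u\right)&\text{if }x<j,\\ \kappa^j\bar B_j+\kappa^{j-1}\sigma\beta_j&\text{if }x=j.\end{cases}$$
In particular, $U=u$ if $m'=s$.
\end{lem}
\begin{proof}
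We have $|\mg|\le\Gamma'\delta'K(f)$. If $x<j$, then \eqref{abel}, Lemma \ref{weight}(i) and $\delta'\ge R_{i+1}$ give
$$|\mg|\le\Gamma'\left((\delta'-R_{m'+1})b_x+R_{m'+1}K(f)\right)\le\Gamma'\delta'\left((1-\eta)b_x+\eta K(f)\right).$$
Multiply by the mirror bound and exchange the factors $\Gamma\delta$ and $\Gamma'\delta'$. Then use \eqref{dK} and $\Gamma=\kappa^x$. Here $pN=[e]$ if $x<j$, and $pN\le[e]/\kappa$ if $x=j$.
\end{proof}

Since $q<[a+1]/[a]\le[2]$ for $a\ge1$, we have
\begin{equation}\label{sig}
\begin{aligned}
&\sigma\le\max\{1,[i+1]\omega^{i-1}\}&&\text{if }\omega\le1/[2],\\
&\sigma\le N\omega^{s-1}\ \text{ and }\ [e]\omega^{e-1}\le N\omega^s&&\text{if }\omega\ge1/q.
\end{aligned}
\end{equation}
The first of these bounds does not increase with $i$.

\begin{lem}\label{proj}
Let $q=2$, $s\ge3$ and $n=2k+1$. Let $\ma$ and $\mb$ consist of the members of level $s$ in $\mf$ and $\mg$. Then $|\ma||\mb|<0.93h^2$. If $s\ge4$, then $|\ma||\mb|<0.65h^2$.
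\end{lem}
\begin{proof}
Assume that both families are non-empty, and let $F\in\ma$. No hyperplane of $F$ covers $\mg$, so the $t$-dimensional intersections of $F$ with members of $\mg$ span $F$. Choose a basis $v_1,\dots,v_k$ of $F$ and $G_1,\dots,G_k\in\mg$ with $v_a\in G_a$ and $\dim(F\cap G_a)=t$. For a point $z\not\subseteq F$, let $\mu(F,z)$ count the $a$ with $z\subseteq F+G_a$. For $z\subseteq F$, put $\mu(F,z)=k+2$. The mean of $\mu(F,z)$ over all points is
$$\frac{k2^k[s]+(k+2)[k]}{[2k+1]}\le\bar\mu:=\frac{k2^s+2}{[k+1]}\le\frac{k+1}{2Q}.$$
Do the same for $\mb$. Fix $z$ such that the means $\mu_\ma$ and $\mu_\mb$ of $\mu(\cdot,z)$ over $\ma$ and $\mb$ have sum at most $2\bar\mu$.

Let $F,F'\in\ma$ avoid $z$ and satisfy $F'+z=F+z$. If $z\not\subseteq F+G_a$, then $(F+z)\cap G_a=F\cap G_a$, which forces $v_a\in F'$. As $F'$ is the graph of a linear map $F\to z$, there are at most $2^{\mu(F,z)}$ such $F'$.

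Let $\varepsilon$ be the proportion of members of $\ma$ containing $z$, so $\varepsilon\le2\bar\mu/(k+2)<1/2$. Let $\mu_0\le k$ be the mean of $\mu(\cdot,z)$ over the other members. By convexity, the number of their images in $V/z$ is at least
$$(1-\varepsilon)2^{-\mu_0}|\ma|\ge2^{-\mu_0-2\varepsilon}|\ma|\ge2^{-\mu_\ma}|\ma|.$$
The images obtained from $\ma$ and $\mb$ are $2$-cross $t$-intersecting families of $k$-subspaces of a $2k$-dimensional space. By \eqref{tok},
$$|\ma||\mb|/h^2\le4^{\bar\mu}D^2,\qquad D=\frac1h\gb{2k-t}s=\frac{[k+1]P_1}{[s]h}.$$
If $t\le s-2$, then $h\ge\theta R_1$ gives $4^{\bar\mu}D^2<2.15\cdot4^{t-s}2^{(k+1)/Q}$. This is less than $0.77$, and less than $0.46$ if $s\ge4$. If $t\ge\max\{3,s-1\}$, then $4^{\bar\mu}\le2$, and $h>2b_1P_1$ gives $D<\frac8{15}(1-2^{-s})^{-1}$. If $(s,t)=(3,2)$, then $\bar\mu=2/3$ and $D=97155/160147$. The stated bounds follow in each case.
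\end{proof}

The next three lemmas exclude $(i,j)\ne(1,1)$. In their proofs we assume $j\le i$, so $i\ge2$.

\begin{lem}\label{s2}
If $s=2$ and $(i,j)\ne(1,1)$, then $|\mf||\mg|<h^2$.
\end{lem}
\begin{proof}
Put $c=b_2-b_1=q^2b_1[t]/[2]$. From $P_1\ge[t+4]$ we get $h\ge b_1(q^5[t]+q^2N+q^3)+N$. Hence
\begin{equation}\label{full}
h-(N^2b_1+q^4c)\ge b_1\left(q^5[t]/[2]+q^3-[2]N\right)+N\ge0.
\end{equation}
Indeed, the middle expression is positive for $t\ge2$, and equals $q(q-2)[2]N$ for $t=1$. So the left side vanishes only if $(q,t,n)=(2,1,7)$.

\case1{$j=2$.}
Take $\omega=\omega'=q^2/N$. If $e=e'=3$, then $|\mf|,|\mg|\le N^2b_1+q^4c$ by Lemma \ref{weight}(ii). We are done unless $(q,t,n)=(2,1,7)$ and $|\mf|=211$. In that event, equality in Lemma \ref{pencil} puts all complements of the $2$-space $Y$ in the $5$-space $M_Y$ into $\mf$. Two subspaces of equal dimension have a common complement, so each member of $\mg$ lies in $M_Y$. Thus $|\mg|\le155$.

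Otherwise, say $e'\le2$. Then $\delta K(f)\le N^2K(2)$ and $\delta'K'(f')\le[2]NK(2)$, so
$$\sqrt{|\mf||\mg|}\le\sqrt{[2]N}\,(Nb_1+q^2c).$$
For $q\ge3$, use $[2]N<q^4$ and \eqref{full}. For $q=2$, the right side is less than $b_1(25[t]+33)<h$.

\case2{$j=1$.}
First let $(q,t)=(2,1)$. We compute at $n=7$. The triple $(\Delta_0,\Delta_1,\Delta_2)$ may be taken as $(49+24[e],31,1)$ for $\mf$ and $(7[e'],[e'],1)$ for $\mg$. For $e=1,2,3$, Lemma \ref{pencil} bounds $|\mf||\mg|$ by
$$283\cdot147,\ 427\cdot77,\ 715\cdot57\ \ (e'=3),\qquad511\cdot63,\ 847\cdot33,\ 1519\cdot29\ \ (e'\le2).$$
All six numbers are less than $h^2=211^2$.

Now let $(q,t)\ne(2,1)$ and $y=y_1$. From $h\ge[t+2](P_1-1)\ge q^3[t+2]b_1$ we obtain $\beta_2\le N/(q^3[2])$. We also obtain $B_1\le\frac{121}{120}$, $B_2\le\frac{13}{27}$ for $q\ge3$, and $B_1<\frac12$, $B_2\le\frac{49}{120}$ for $q=2$.

If $y\le1$, Lemma \ref{weight}(i) gives $|\mf|\le R_1b_y+R_2K'(e')$ and $|\mg|\le([2]/N)^yR_2b_1[e']/N$, with $\omega'=q^2/N$. By \eqref{sig} and \eqref{full}, $R_2K'(e')[e']/N\le h$. Therefore
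$$|\mf||\mg|/h^2\le B_2\max\{1+B_1,\ [2]/N+[2]/q\}<1.$$
If $y=2$, then $|\mf|\le\delta b_2$ and $|\mg|\le[2]^2K(e)$, with $\omega=q/[2]$. By \eqref{chi}, $|\mf||\mg|/h^2\le[2]^2\beta_1\beta_2\chi\le[2]N\chi/q^4$. This is less than $1$ for $q\ge3$. For $q=2$ we have $pv\le4/9$ and $\chi\le7/12$, which suffices.
\end{proof}

\begin{lem}\label{q3}
If $q\ge3$, $s\ge3$ and $(i,j)\ne(1,1)$, then $|\mf||\mg|<h^2$.
\end{lem}
\begin{proof}
By Lemma \ref{num} we have $\rho_l<\frac16$, $B_1\le\frac{24}{23}$, $B_2\le\frac34$, $q\beta_1\le1$ and $q\beta_2\le\frac9{16}$. For $l\ge3$ we have $B_l<0.43$ and $q\beta_l<0.3$. With $\omega_0=q^s/N>1-1/q$, the same lemma gives
\begin{equation}\label{top3}
B_s\le(q-1)^{-2},\qquad N\omega_0^s\beta_s\le\frac{1-1/q}{(1-q^{-s})(1-q^{-s-1})^{s-1}}\le\left(1-\frac1q\right)\left(1+\frac2{q^3}\right).
\end{equation}
These two bounds have sum less than $1$.

\case1{$j=1$.}
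Apply Lemma \ref{two} with $m=2$ and $m'=s$. Then $\sigma\le q$, so $U<2.05$. On the other side, $\kappa'<1/3$ and we may take $\eta'=1/6$. Also $\sigma'\le q+1$ if $i<s$, and $\sigma'\le\max\{q+1,N\omega_0^s\}$ if $i=s$. Hence $\sigma'\beta_i<1$ and $u'\le3/2$. It follows that
$$U'\le\max\left\{\tfrac4{23}+\tfrac14,\ \tfrac13\left(\tfrac34+\tfrac14\right),\ \tfrac1{12}+\tfrac13\right\}<0.43,$$
and $UU'<1$.

\case2{$j\ge2$.}
Make the choices of Lemma \ref{two} with $m=m'=s$. Then $|\mf||\mg|\le WW'h^2$, where $W=\delta K(f)/h\le u$. The following estimates use only $i,j\ge2$, so they apply to $W'$ as well.

If $3\le j<s$, then $\sigma<q$ and $W<0.73$. If $j=2$ and $s\ge4$, then $\sigma\le1$ and $W\le15/16$.

If $j=2$ and $s=3$, then $B_2\le\frac{q+1}{q(q-1)}$, $B_3\le\frac14$ and $\beta_2\le\frac1{q(q-1)}$. For $f=e$ we get $W\le5/6$. For $(e,f)=(3,2)$ we have $p<1/3$, and \eqref{dK} gives $W\le8/9$. For $(e,f)=(4,3)$ it gives $W\le(1-\omega^2)B_2+q^3/(q^4-1)<0.98$.

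If $j=s$, then $[s]\le N\omega_0^2$ shows that $\sigma\le N\omega_0^s$, unless $(e,f)=(s+1,s)$. So $W<1$ by \eqref{top3}, apart from this exception. In the exceptional case $i=s$ and $f'=e'\le s$. Then \eqref{dK} and \eqref{top3} give $W\le\frac14+\frac{29}{27}$ and $W'\le\frac1{12}+\frac{29}{81}$. Thus $WW'<1$ in all cases.
\end{proof}

\begin{lem}\label{q2}
If $q=2$, $s\ge3$ and $(i,j)\ne(1,1)$, then $|\mf||\mg|<h^2$.
\end{lem}
\begin{proof}
Put $\Pi=|\mf||\mg|/h^2$. Here $\gamma_1=2$, $\gamma_2=8/3$ and $\gamma_l<3.47$. By Lemma \ref{num},
\begin{equation}\label{c2}
B_l\le\min\{\gamma_{l-1},\gamma_{s-l}\}\ \ (l\ge2),\quad\beta_l\le\tfrac14\min\{\gamma_l,\gamma_{s-l}\}\ \ (l<s),\quad\beta_s\le\frac1{4(1-2^{-s})}.
\end{equation}
The bounds on the $\beta_l$ remain true when multiplied by $4Q/N$.

For $s=3$ we need sharper values. We have $\rho_1\le45/(64Q-1)$ and $\rho_2\le15/(32Q-1)$. If $t=1$, then $h_1/R_1=35731/40005$ for $n=9$, and $\theta>0.94$ for $n\ge10$. For $t\ge2$ we use $h_2$. This gives the following lower bounds for $h$ and upper bounds for the other quantities.
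\begin{equation}\label{tab}
\begin{array}{c|c|cccc}
s=3&h&B_2&B_3&\beta_2&\beta_3\\\hline
t=1&0.892R_1&1.20&0.67&0.19&0.10\\
t=2&0.989R_1&1.25&0.738&0.417&0.218\\
t\ge3&0.993[t+2]P_1&0.69&0.43&0.473&0.254
\end{array}
\end{equation}
Put $\omega_0=2^s/N$, $\omega_1=2^{s-1}/[s]$ and $\kappa_0=[s]/N<1/2$. Then $N\omega_0^{s-1}<4.27$, $N\omega_0^s<2.28$ and $N\omega_1^{s-1}<4.9$.

\case1{$i=j=s$.}
If $n=2k+1$, use Lemma \ref{proj}. Otherwise Lemmas \ref{num}(iii) and \ref{two} give $\sqrt\Pi\le B_s+4.27\beta_s\le2.22\cdot2^{1-s}<1$.

\case2{$i=s$ and $j=s-1$.}
Make the choices of Lemma \ref{two} with $m=s-1$ and $m'=s$, and write $y=y_{s-1}$. Then $u\le\bar B_{s-1}+4.9\beta_{s-1}\le4.45$. If $y=s$, then \eqref{c2} for $s\ge4$, and \eqref{tab} for $s=3$, give
$$\Pi\le u\kappa_0^{s-1}(\kappa_0B_s+4.27\beta_s)<0.92.$$

Let $y<s$. By Lemma \ref{weight}(i),
$$|\mf\setminus\mf^{s-1}||\mg|\le R_sK'(e')\cdot\kappa_0^yR_sb_{s-1}\frac{[e']}N,\qquad|\mf^{s-1}||\mg|\le R_{s-1}b_y\frac{[e]}N\cdot\kappa_0^yR_sK(e).$$
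Bounding these two products in turn, we get
\begin{equation}\label{split}
\Pi\le\kappa_0^yB_s(B_s+2.28\beta_s)+\kappa_0^yB_su\,b_y/b_{s-1}.
\end{equation}
For $s=3$, this is less than $0.99$ by \eqref{tab}. Let $s\ge4$ and $y\ge1$. If $t\ge2$, it is at most $1.61\cdot2^{-y}+4.45\cdot2^y4^{1-s}<0.95$. If $t=1$, then $4Q/N\le8/31$, and it is at most $1.16\cdot2^{-y}+2.64\cdot2^{1-s}<0.92$.

Finally let $s\ge4$ and $y=0$. The second term of \eqref{split} is at most $4.45/15<0.3$. If $n=2k+1$, Lemma \ref{proj} lets us replace the first term by $0.65$. If $n\ge2k+2$, the first term is less than $0.65$ because $B_s\le1/8$.

\case3{$i=j=s-1$ and $t\ge2$.}
Write $y=y_{s-1}$ and $x=x_{s-1}$. If $y\le s-2$, then
$$\Psi/h\le\kappa_0^y(B_{s-1}b_y/b_{s-2}+B_s).$$
This is less than $0.93$ for $s=3$, and at most $3/4$ for $s\ge4$ and $y\ge1$. For $s\ge4$ and $y=0$, Lemma \ref{num}(i) and \eqref{bl} give
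$$\frac\Psi{R_1}\le\frac1{Q^2}+\left(1-\frac1{2Q}\right)\left(1-\frac1{4Q}\right)<1-\frac1{3Q}<\theta.$$
So $\Psi<h$ whenever $y\le s-2$. By \eqref{psi} and symmetry, we may assume $y=s-1$.

Now $\Psi/h=N\kappa_0^{s-1}\beta_{s-1}<2$. With $\omega=\omega_1$, Lemma \ref{weight}(i) gives
$$|\mf|\le\kappa_0^x\delta b_{s-1},\qquad|\mg|\le\kappa_0^{s-1}\left((R_{s-1}-R_s)\min\{b_x,K(e)\}+R_sK(e)\right).$$
Apply \eqref{chi} with $a=e$. If $x=s-1$, then $pv\le\omega_1^{s-1}$ and $\Pi\le(\Psi/h)^2\chi$. For $s=3$, this is less than $0.99$ by \eqref{tab}. For $s\ge4$, it is at most $(N\kappa_0^{s-1}/2)^2(\omega_1^{s-1}+4/N)<0.87$.

If $x\le s-2$, then $pv\le\omega_1^s$ and
$$\Pi\le(\Psi/h)\,\kappa_0^x(B_{s-1}b_x/b_{s-2}+\chi B_s).$$
For $s=3$, this is less than $0.98$. For $s\ge4$, it is at most $\frac12N\kappa_0^{s-1+x}(2\cdot4^{x+2-s}+0.34)$. The last expression is convex in $x$, and is less than $0.97$ at $x=0$ and at $x=s-2$.

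\case4{$t=1$, $s\ge5$ and $i+j\le2s-2$.}
Put $\xi=2^{1-s}/\gamma_{s-1}<0.616\cdot2^{-s}$. Then $R_s\le\xi R_1$ and $R_{s-1}\le4\xi R_1$. In $\Psi$, the coefficient of $R_l-R_{l+1}$ is at most $[y_l+1]2^{-(s-l)y_l}$. This is at most $1$ for $l\le s-2$, and at most $2-2^{-i}$ for $l=s-1$. Hence
$$\Psi/R_1\le2^{1-j}+\xi(2^{i+1}+1-3\cdot2^{-i})\le2^{1-j}(1+0.65\cdot2^{i+j-s}).$$
So $\Psi\Psi'/R_1^2\le2^{2-i-j}(1+0.65\cdot2^{i+j-s})^2$. This is convex in $i+j$. At $i+j=3$ and at $i+j=2s-2$ it is less than $0.68<(5/6)^2<\theta^2$.

\case5{$t\ge2$, $s\ge5$ and $j\le s-2$.}
We use Lemma \ref{two}, \eqref{sig} and \eqref{c2}. Note that $B_1\le12/11$, and $R_lb_x/h\le B_{x+1}4^{x+1-l}$ for $x<l$. Also $\rho_{s-1}<1/8$, $\rho_{s-2}<3/16$ and $\rho_{s-3}<7/32$.

\emph{Suppose $j=1$ and $i\le s-2$.} Take $m=s-2$ and $m'=s-1$. Then $\kappa<1/2$, $\eta=1/8$ and $\sigma\le1$, so $U<3/2$. Also $\kappa'<1/4$, $\eta'=1/24$ and $\sigma'\le3$, so $U'\le2/3$.

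\emph{Suppose $i=j=2$.} Take $m=m'=s-2$. Then $\kappa<1/4$, $\eta=3/16$ and $\sigma\le28/15$. So $u<3.92$ and $U<0.96$. The same holds for $U'$.

\emph{Suppose $j\ge2$ and $3\le i\le s-2$.} Take $m=m'=s-1$, so that $\kappa=\kappa'<1/2$ and $\eta=\eta'=1/8$. We have $\sigma'\le56/31$, so $u'<5.04$ and $U'<0.83$. The same holds for $U$ if $j\ge3$. If $j=2$, then $\sigma\le1$, $u\le10/3$ and $U<1.09$.

\emph{Suppose $i\ge s-1$.} Take $m=s-1$ and $m'=s$. Then $\sigma\le1$. So $U\le5/2$ for $j=1$, $U\le10/3$ for $j\in\{2,s-2\}$, and $U<4.34$ for the other $j$. If $i=s$, then $\bar B_i\le1$ and $\sigma'\beta_i<1.11$. If $i=s-1$, then $\bar B_i\le2$, and $\sigma'\beta_i$ is at most $3/2$, $8/9$, $1/2$ for $j=1$, $j=2$, $j\ge3$, respectively. For $j\le s-3$, take $\eta'=3/128$, so that $\eta'u'<0.09$. For $j=s-2$, take $\eta'=1/(2Q)$; the extra factor $4Q/N$ in the bound for $\beta_i$ gives $\eta'u'<0.27$. Hence $U'<0.32$ for $j=1$, $U'<0.29$ for $j\in\{2,s-2\}$, and $U'<0.14$ for the other $j$, which occur only when $s\ge6$.

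In each of the four situations $UU'<1$.

\case6{$s\in\{3,4\}$, and Cases 1--3 do not apply.}
Let $\psi_{ji}$ be the largest value of $\Psi/R_1$ at $n=2k+1$, over all sequences $0\le y_j\le\dots\le y_s=i$. Substitution in \eqref{psi} gives the following upper bounds for $\psi_{ji},\psi_{ij}$. The columns are labelled by $(s,t)$.
{\small
$$\begin{array}{c|ccc|ccc}
(j,i)&(3,1)&(3,2)&(3,3)&(4,1)&(4,2)&(4,3)\\\hline
(1,2)&1.507,\,0.524&1.709,\,0.577&6.2,\,0.617&1.23,\,0.51&1.16,\,0.34&1.46,\,0.36\\
(1,3)&2.19,\,0.26&4.22,\,0.15&12.6,\,0.08&1.53,\,0.24&1.73,\,0.14&1.82,\,0.07\\
(1,4)&&&&2.14,\,0.12&4.06,\,0.04&7.91,\,0.01\\
(2,2)&0.87,\,0.87&&&0.66,\,0.66&0.38,\,0.38&0.84,\,0.84\\
(2,3)&&&&0.96,\,0.39&0.94,\,0.32&1.71,\,0.35\\
(2,4)&&&&1.56,\,0.27&3.27,\,0.17&7.02,\,0.091\\
(3,3)&&&&0.69,\,0.69&&
\end{array}$$}%
For $(s,t)=(3,1),(3,2),(4,1),(4,2)$ we have $h/R_1\ge0.892,\ 0.989,\ 0.858,\ 0.929$, respectively. This settles $t\le2$, except for $(s,t,j,i)=(3,2,1,2)$.

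In that case $\Psi\le1.525R_1$, which suffices, unless $y_1=y_2=0$. Let $y_1=y_2=0$. If $e'\ge2$, then $K'(e')\le23$ replaces $b_2=35$ in $\Psi$, which lowers $1.709$ to $1.46$. If $e'=1$, then $p'=1/15$ and $|\mg|\le\delta'b_1<0.22R_1$, while $|\mf|\le1.709R_1$. Both bounds give $\Pi<1$.

Let $t\ge3$. For a fixed sequence $(y_l)$, the ratio $\Psi/(R_jb_i)$ does not increase with $t$, because none of the $\rho_l$ or $b_{y_l}/b_i$ does. Let $\beta_l^\circ$ be the value of $R_lb_l/(NR_1)$ at $t=3$ and $n=2k+1$. Then $\Pi$ is at most the product tabulated for $t=3$, multiplied by $(\beta_j/\beta_j^\circ)(\beta_i/\beta_i^\circ)$. By \eqref{tab} and Lemma \ref{num}(iii), the ratios $\beta_l/\beta_l^\circ$ for $l=1,\dots,s$ are at most
$$0.5,\ 0.52,\ 0.53\quad(s=3),\qquad1.04,\ 1.11,\ 1.16,\ 1.2\quad(s=4).$$
Hence $\Pi<0.995$.
\end{proof}

The last lemma collects the inequalities needed when $i=j=1$. Put
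$$H=h/P_1,\quad\rho=\rho_1,\quad\zeta=q[t]\rho,\quad D_2=[2]+(N-[2])\rho,\quad E_a=1+([a+1]-1)\rho.$$

\begin{lem}\label{last}
The following hold for $2\le a\le s$, except that {\rm(i)} and {\rm(iv)} are not asserted when $(q,s,t)=(2,2,1)$.
\begin{itemize}
\item[\rm(i)] $[2]+q\zeta\le H/2$ and $D_2+[2]+q\zeta<H$.
\item[\rm(ii)] $N(1+\zeta\rho^{a-2})(E_a+1+q\zeta)<H^2$.
\item[\rm(iii)] $b_1(E_1+\frac12)<H$ and $b_1D_2(E_1+1+q\zeta)<H^2$.
\item[\rm(iv)] $E_a(1+q[t]\rho^{a-2})<H$.
\end{itemize}
\end{lem}
\begin{proof}
Each inequality follows by substituting the bounds below, which come from Lemma \ref{num}. We always have $qb_1<H$, $\zeta<b_1\rho$ and $b_1D_2\le[2]b_1+Nb_1\rho$. For $a=2$, the left side of (iv) is $b_1+q[2]b_1\rho$. For $a\ge3$, it is $E_a(1+\zeta\rho^{a-3})$.

If $q\ge3$, use $H\ge23N/24>12.4$, $[2]\le4N/13$, $q\rho<1/2$, $b_1\rho<3/4$, $q[2]b_1\rho<N/2$ and $q\zeta\le\min\{9/4,H/8\}$.

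If $q=2$ and $(s,t)=(2,1),(2,2),(3,1),(3,2),(4,1)$, use, respectively,
$$\rho\le\tfrac7{31},\ \tfrac19,\ \tfrac{45}{127},\ \tfrac3{17},\ \tfrac{217}{511},\qquad H\ge6.8,\ 14.7,\ 13.2,\ 14.8,\ 26.6.$$
In the other cases with $q=2$ and $t\ge2$, use $H\ge\max\{28,11N/12\}$, $\rho<1/4$ and $b_1\rho<2$. If $q=2$, $t=1$ and $s\ge5$, use $H\ge5N/6$, $\rho<1/2$, $\zeta<1$ and $E_a<2^a$.
\end{proof}

\section{Proofs of the theorems}

We prove Theorem \ref{main1} and then deduce Theorem \ref{main2} from it.

\subsection{Proof of Theorem \ref{main1}}

Let $k=t+1$. By \cite[Theorem 1.1]{YLW}, in a space of dimension at least $2k+2t+5$ the only extremal pairs are $\mf_1=\mf_2=\gb Z{t+1}$ with $\dim Z=t+2$. Their product does not depend on $n$. Embedding $V$ in such a space proves the theorem for this $k$.

Let $s=k-t\ge2$, and write $\mf=\mf_1$ and $\mg=\mf_2$. This pair is maximal. The pairs in (i) and (ii) are $2$-cross $t$-intersecting and consist of non-trivial families, so $|\mf||\mg|\ge h^2$. Lemmas \ref{s2}--\ref{q2} now give $i=j=1$. By Lemma \ref{num}(iv), it remains to show that (i) or (ii) holds.

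Choose a $t$-subspace $T$ such that the $(t+1)$-dimensional covers of $\mg$ on $T$ span a space $L$ of dimension $t+e$. Choose $T'\subseteq M$ in the same way for $\mf$, with $\dim M=t+e'$. Put
$$\Delta=\max_{\dim X=t}|\mf_X|/P_1,\qquad O=|\mg\setminus\mg_T|/P_1,$$
with mirror images $\Delta'$ and $O'$. Then
\begin{equation}\label{sum}
|\mf|\le(\Delta+O')P_1,\qquad|\mg|\le(\Delta'+O)P_1.
\end{equation}
Every $t$-subspace misses a member of $\mg$. By Lemma \ref{weight}(ii) and the proof of Lemma \ref{branch}(i),
\begin{equation}\label{deg}
\Delta\le[e]+(N-[e])\rho,\qquad\Delta P_1\le h_1-q^{s+1}[t].
\end{equation}
By Lemma \ref{pencil}, each member of $\mg\setminus\mg_T$ contains one of the $q^e[t]$ hyperplanes of $L$ that do not contain $T$. We use this to bound $O$.

Suppose $e\ge3$. Then $O\le q^e[t]P_{e-1}/P_1\le q^3[t]P_2/P_1<1/2$. If $e\le s$, then $\Delta+O<3N/4+1/2<H$. If $e=s+1$, then $\Delta+O\le H$ by \eqref{deg}.

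Suppose $e=2$ and $\mf\subseteq\mh_2(L)$. If also $\mg\subseteq\mh_2(L)$, then (ii) holds. Otherwise $G\cap L=T$ for some $G\in\mg$. Then a hyperplane of $L$ not containing $T$ is not a cover of $\mg$, so it lies in at most $NP_2=\rho P_1$ members of $\mf$. Hence
$$|\mf||\mg|/P_1^2\le([2]+q\zeta)(H+q^2[t])<H^2,$$
a contradiction. The last step uses Lemma \ref{last}(i) and $q^2[t]<H$. For $(q,s,t)=(2,2,1)$ it uses $\rho\le7/31$ and $H\ge6.8$ instead.

So when $e=2$ we may assume that $\dim(F\cap L)\le t$ for some $F\in\mf$. Any hyperplane of $L$ covering $\mf$ contains $F\cap L$, which must then have dimension $t$. Thus
\begin{equation}\label{out}
O\le\min\{[2],[e']\}+q\zeta,
\end{equation}
and $\Delta+O<H$ by Lemma \ref{last}(i). If $(q,s,t)=(2,2,1)$, at most two of the four hyperplanes avoiding $T$ cover $\mf$, and again $\Delta+O\le5+6\rho<H$. We make the mirror assumption when $e'=2$.

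\case1{$e,e'\ge2$.}
By \eqref{sum} and the bounds above, $|\mf|+|\mg|<2h$ unless $e=e'=s+1$. Hence $\dim L=\dim M=k+1$. By maximality, $\mf$ contains every $k$-subspace on $T$ that meets $L$ in dimension at least $t+1$. So $|\mf_T|\ge\theta R_1>[2]P_1$. If $T\ne T'$, then $T$ misses some $(t+1)$-subspace between $T'$ and $M$, and Lemma \ref{branch}(i) gives $|\mf_T|\le[2]P_1$. Therefore $T=T'$.

By Lemma \ref{pencil}, $G+T=L$ for $G\in\mg\setminus\mg_T$, and $F+T=M$ for $F\in\mf\setminus\mf_T$. Both sets are non-empty. It follows that $\mf\subseteq\mh_1(T,L,M)$ and $\mg\subseteq\mh_1(T,M,L)$. Since $|\mf||\mg|\ge h_1^2$, both inclusions are equalities. If $\dim(L\cap M)\le t+1$, we can choose hyperplanes of $L$ and of $M$ that do not contain $T$ and miss each other. So $\dim(L\cap M)\ge t+2$, and (i) holds.

\case2{$\min\{e,e'\}=1$, say $e'=1$.}
We show that $|\mf||\mg|<h^2$, so that this case cannot occur. Let $a$ and $a'$ be the least indices with $y_a=1$ and $x_{a'}=1$. Take $\lambda_0=[a'+1]$ and $\lambda_0'=[a+1]$. Then $\Delta'\le E_a$ and $|\mf|\le b_1\Delta P_1$. If $a\ge2$, then \eqref{abel} and Lemma \ref{weight}(i) give
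\begin{equation}\label{star}
|\mf|/P_1\le\Gamma\delta/P_1+\lambda_0\zeta\rho^{a-2}\le N(1+\zeta\rho^{a-2}).
\end{equation}

\case{2.1}{$e\ge2$.}
If $e=2$, then $\Delta\le D_2$, and $O\le1+q\zeta$ by \eqref{out}. If $e\ge3$, then $\Delta<H$ and $O<1/2$. Also $|\mg|\le(E_a+O)P_1$. Apply Lemma \ref{last}(iii) if $a=1$. Apply \eqref{star} and Lemma \ref{last}(ii) if $a\ge2$.

\case{2.2}{$e=1$.}
Here $\Gamma\delta/P_1=E_{a'}\ge\lambda_0\rho$. Put $J_1=b_1$, and $J_l=1+q[t]\rho^{l-2}$ for $l\ge2$. Then $|\mf|\le E_{a'}J_aP_1$, and so
$$|\mf||\mg|/P_1^2\le(E_aJ_a)(E_{a'}J_{a'}).$$
As $E_1J_1<E_2J_2$, Lemma \ref{last}(iv) finishes the proof unless $(q,s,t)=(2,2,1)$. For these parameters $E_1J_1<4.4$, $E_2J_2<7.1$ and $H\ge6.8$, which leaves only $a=a'=2$. Then \eqref{star} gives $|\mf|,|\mg|\le(1+20\rho)P_1<h$. \qed

\subsection{Proof of Theorem \ref{main2}}

The reduction to two families is due to Yao, Liu and Wang \cite{YLW}. Put $t'=t+r-2$, and let $h$ be the larger of $|\mh_1|$ and $|\mh_2|$, formed with $t'$.

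Both $\mh_2(Z)$ and $\mh_1(T,M,M)$ have zero common intersection. Any $r$ members of $\mh_2(Z)$ share a subspace of codimension at most $r$ in $Z$. Take $r$ members of $\mh_1(T,M,M)$, exactly $a$ of which do not contain $T$. Their intersection has dimension at least $t'-a$ if $a\le r-2$, at least $t'+1-a$ if $a=r-1$, and at least $k+1-r$ if $a=r$. All these dimensions are at least $t$. Hence $\prod_i|\mf_i|\ge h^r$.

Let $F_1\in\mf_1$ and $F_2\in\mf_2$. For $l=3,\dots,r$ in turn, non-triviality provides $F_l\in\mf_l$ not containing $F_1\cap\dots\cap F_{l-1}$. The dimension drops at each step and ends at $t$ or more. So $\dim(F_1\cap F_2)\ge t'$, and by symmetry any two of the families are $2$-cross $t'$-intersecting. By Theorem \ref{main1}, every pair has product at most $h^2$. Therefore every pair is extremal.

In an extremal pair, each family determines the other by maximality. Since $r\ge3$, all the $\mf_i$ are equal. The members of $\mh_1(T,L,M)$ not containing $T$ span $M$, so $\mh_1(T,L,M)=\mh_1(T,M,L)$ forces $L=M$. As $t'\ge2$, Theorem \ref{main1} gives the result. \qed

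\medskip
\noindent{\bf Remark.} Let $k>t$ and $2k-t<n\le2k$. The annihilators of a $2$-cross $t$-intersecting pair form a $2$-cross $(n-2k+t)$-intersecting pair of families of $(n-k)$-subspaces. So \eqref{tok} gives $|\mf_1||\mf_2|\le\gb{2k-t}k^2$. Two copies of the non-trivial family $\gb Wk$, where $\dim W=2k-t$, attain this bound. For $n=2k$ and $k\ge t+2$, this family is larger than both $\mh_1$ and $\mh_2$, so the range in Theorem \ref{main1} cannot be extended. For $r\ge3$ we do not claim that $2k+1$ is the least possible bound, and we leave the range $n\le2k$ open.

\end{document}
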